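# Extracting the All-Band Quantum Geometric Tensor of an Optical Raman Lattice from One Image at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum geometric tensor (QGT) of a band depends on the whole Bloch function, which in an optical lattice has infinitely many plane-wave components. Here, we show theoretically that one measurement setting suffices to reconstruct it: a dark interval, one standing-wave Raman pulse, and spin-resolved time-of-flight imaging. The reconstruction applies to thermal states and needs neither a two-band approximation nor a model of the lattice potential. From $N$ independent atoms, it yields the Berry curvature and the quantum metric at each quasi-momentum with error $O((\ln N)^2/\sqrt N)$. Further, we prove that no measurement, even a joint one on all atoms, achieves a smaller order of error on the same class of states.

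---

The local geometry of a Bloch band is described by the quantum geometric tensor (QGT) [1]. Its imaginary part gives the Berry curvature, which integrates to the Chern number $\mathcal C$. Its real part is the quantum metric, which contributes to the superfluid weight [2] and defines a quantum volume obeying $\mathrm{vol}_g\ge|\mathcal C|$ [3]. The Chern number survives any deformation that keeps the band isolated, but the QGT does not. A few-band model with the correct topology can therefore have the wrong geometry.

Building on earlier Bloch state tomography [4], Yi *et al.* [5] obtained the QGT of a two-dimensional optical Raman lattice and tested this inequality. They use three measurement settings, reconstruct a two-component spinor, and subtract the population of the other bands with a numerical model. Photoemission measurements in solids also rest on two-band descriptions [6]. More recently, Guillot *et al.* [7] reconstructed a six-orbital photonic lattice from 36 energy-resolved settings, and Huang and Fang [8] showed how to obtain the geometry projected onto a finite set of probe states. Nearly optimal costs are known for estimating the Chern number with coherent access to the Hamiltonian [9]. However, we know of no protocol with an error guarantee for the untruncated QGT, and of no lower bound on the number of atoms that this requires.

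Here, we give such a protocol together with a matching lower bound. It uses one setting, reconstructs the density matrix of all bands, and measures the band populations instead of assuming them. Its error is optimal up to a constant factor, including the power of the logarithm.

Several ingredients have precedents. Encoding phases in carrier fringes is the principle of off-axis holography [10]. Pulses or lattice evolution before imaging have been used to access atomic coherences [11], and additional modes are known to allow single-setting tomography [12]. In the short-pulse limit, our diffraction problem has the Bessel kernel of free-electron state reconstruction [13]. Shi, Ropers and Hohage [14] proved that problem injective but ill-posed. For exponentially decaying coherences at fixed coupling, their error bounds decrease more slowly than any power of the noise. Our main technical step is an explicit filter that stays bounded for all pulse areas and all matrix elements, in the spirit of the pattern functions of homodyne tomography [15].

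We consider the Raman lattice of Ref. [5] ($\hbar=1$),

$$
H=\frac{\mathbf k^2}{2m_{\rm a}}+V_{\rm latt}+\frac{\delta}{2}\sigma_z+\Omega_1\sigma_x+\Omega_2\sigma_y ,
\tag{1}
$$

with recoil momentum $k_0$ and recoil energy $E_{\rm r}$. Put $\theta_1=k_0(x+y)$ and $\theta_2=k_0(y-x)$. At quasi-momentum $q$, a basis is given by the plane waves $e_n=e^{i(q+n)\cdot\theta}|\sigma(n)\rangle$, $n\in\mathbb Z^2$. The spin $\sigma(n)$ is $\uparrow$ on the reciprocal lattice $\Lambda=\{n:n_1+n_2\text{ even}\}$ and $\downarrow$ otherwise.

We write $|v|=|v_1|+|v_2|$ and $v^2=v_1^2+v_2^2$, so the first Brillouin zone is $Q=\{|q|\le1\}$. The Bloch Hamiltonian is $H(q)=4E_{\rm r}K(q)+V$. Here $K(q)=\mathrm{diag}[(q+n)^2/2]$, and $V$ is a bounded, $q$-independent matrix of finite range.

The state of an atom is a family of positive matrices $\rho(q)$ with $\int_Q\mathrm{tr}\rho\,dq=1$ and $\rho_{nn'}(q+b)=\rho_{n+b,n'+b}(q)$ for $b\in\Lambda$. Fix positive numbers $M,\kappa,\gamma,\Delta$ and an integer $r\ge1$. We call $\rho$ *admissible* if it has two properties.

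(i) Its entries extend holomorphically to the strip $\zeta=q+iy$, $|y_1|,|y_2|\le\kappa$, where

$$
|\rho_{nn'}(\zeta)|\le Me^{-\gamma(|q+n|+|q+n'|)} .
\tag{2}
$$

(ii) Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ satisfy $\lambda_r-\lambda_{r+1}\ge\Delta$ at every real $q$.

Let $P(q)$ project onto the $r$ leading eigenvectors. The QGT is

$$
\chi_{\alpha\beta}=\mathrm{tr}\,(P\,\partial_\alpha P\,\partial_\beta P)=g_{\alpha\beta}-i\mathcal F_{\alpha\beta}/2 .
\tag{3}
$$

Suppose that bands $r$ and $r+1$ of Eq. (1) do not touch. Then the one-body state of an ideal Fermi gas or uncondensed Bose gas is admissible, with suitable parameters, at every positive temperature (see the Supplementary Materials). In that case $P$ is exactly the projector onto the lowest $r$ bands. The case $r=1$ is the band studied in Ref. [5].

The running-wave pulse of Ref. [5] cannot determine Eq. (3), because it couples the plane waves only in disjoint pairs. We show in the Supplementary Materials that states with arbitrarily different metrics give identical images for all such pulses.

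The idea of our tomography is to make all plane waves interfere, after labelling each coherence by a fringe frequency. The lattice is switched off for a time $t_{\rm d}$. The coupling $-\Omega_{\rm p}\cos(k_0x)\sin(k_0y)\sigma_x$, which has the form of the $\Omega_1$ term in Eq. (1), is then applied for a time $t_{\rm p}$. The two-photon detuning is zero throughout, and the scalar light shift is assumed to be compensated. With $\tau=4E_{\rm r}t_{\rm d}$, $\epsilon=4E_{\rm r}t_{\rm p}$ and $a=\Omega_{\rm p}t_{\rm p}/2$, the evolution is $U(q)e^{-i\tau K(q)}$, where

$$
U(q)=e^{-i\epsilon K(q)+iaS},\qquad S=(\sin\theta_1+\sin\theta_2)\sigma_x .
\tag{4}
$$

The kinetic energy during the pulse is kept exactly. The probability density for detecting momentum $q+m$ and spin $\sigma(m)$ is

$$
I_m(q)=\sum_{d\in\mathbb Z^2}e^{-i\tau d\cdot q}\sum_{n\in\mathbb Z^2} c_{d,n}(q;m)\,x_{d,n}(q),
\tag{5}
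$$

$$
c_{d,n}(q;m)=U_{m,n+d}\overline{U_{mn}},\qquad x_{d,n}=e^{-i\tau(d\cdot n+d^2/2)}\rho_{n+d,n}.
$$

Thus each diagonal $d$ of the density matrix appears on its own carrier $\tau d$.

Concretely, let $(k_i,\sigma_i)$ be the momenta and spins of $N$ independent atoms. They may be accumulated over repetitions of the same sequence. Choose an integer $L\ge1$ and put $\mathcal B=\{-L,\dots,L\}^2$. Let $\Phi_L$ be the kernel with Fourier transform $h(s/L)$, where $h$ is a fixed smooth function equal to one on $[-1,1]^2$ and supported in $[-2,2]^2$. Define the filter $W(v)=w(v_1)w(v_2)$ by

$$
w(x)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int_0^{2\pi}\sqrt z\,e^{i(xs-z)}\,ds,\qquad z=2a\sin\frac s2 .
\tag{6}
$$

For $n,n'\in\mathcal B$ and $|d_1|,|d_2|\le2L$, form

$$
\hat Y_{d,n}(q)=\frac1N\sum_{i=1}^N\ \sum_{m:\,\sigma(m)=\sigma_i}\Phi_L(q+m-k_i)\,e^{i\tau d\cdot(k_i-m)}\,W(m-n-d/2),
\tag{7}
$$

$$
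T^d_{nn'}(q)=\sum_mW(m-n-d/2)\,c_{d,n'}(q;m).
\tag{8}
$$

The matrix $T^d$ depends only on the calibrated pulse.

The reconstruction has three steps. First, solve $T^d\hat x_d=\hat Y_d$. Second, remove the known phases in $x_{d,n}$ to obtain a matrix on $\mathcal B\times\mathcal B$, and let $\hat\rho$ be its Hermitian part, extended by zero. Finally, insert the projector onto the $r$ leading eigenvectors of $\hat\rho$ into Eq. (3) to obtain $\hat\chi$. Where this projector is undefined, set $\hat\chi=0$.

**Theorem 1.** *There are constants $A$ and $C$, depending only on $M,\kappa,\gamma,\Delta,r$ and $h$, with the following property. Let $N\ge2$ and*

$$
L=\Big\lceil\frac{2\ln N}{\min(\kappa,\gamma)}\Big\rceil,\qquad \tau\ge3L,\qquad a\ge AL^4,\qquad 0\le\epsilon\le\frac1{Aa^2L^2}.
\tag{9}
$$

*Then every $T^d(q)$ with $q\in Q$ is invertible. For every admissible state, every $q\in Q$, all $n,n'\in\mathbb Z^2$ and all derivatives of order $|\nu|\le1$,*

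$$
\big(\mathbb E\,|\partial^\nu(\hat\rho-\rho)_{nn'}(q)|^2\big)^{1/2}\le C\frac{(\ln N)^{1+|\nu|}}{\sqrt N},
\tag{10}
$$

$$
\mathbb E\min\{1,|\hat\chi_{\alpha\beta}(q)-\chi_{\alpha\beta}(q)|\}\le C\frac{(\ln N)^2}{\sqrt N}.
\tag{11}
$$

The logarithms in Eq. (11) come only from resolving and differentiating in $q$. The growing number of plane waves adds no further factor.

Next, we ask whether another measurement could do better. We allow any joint measurement on $N$ copies of the single-atom state $\int_Q^\oplus\rho(q)\,dq$. This includes adaptive sequences with any number of settings.

**Theorem 2.** *Let $\rho$ be admissible and satisfy Eq. (2) with some $M'<M$. Let $G$ be one of $g_{11},g_{22},g_{12},\mathcal F_{12}$ at a point $q_0\in Q$, and suppose $G[\rho]\ne0$. There is $c>0$ such that, for every large $N$, some admissible $\rho'$ has the following property. Every estimate $\hat G$ obtained by measuring $N$ copies obeys*

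$$
\max_{\varrho\in\{\rho,\rho'\}}\ \mathrm{Prob}_\varrho\Big(|\hat G-G[\varrho]|\ge c\frac{(\ln N)^2}{\sqrt N}\Big)\ge\frac14 .
\tag{12}
$$

Hence of order $\eta^{-2}\ln^4(1/\eta)$ atoms are necessary and sufficient for accuracy $\eta$, and one setting attains this cost. The lower bound concerns model-free estimation. It does not apply if the state is known to belong to a family with finitely many parameters.

In addition, the same image gives $\mathcal C=\int_Q\mathcal F_{12}\,dq/2\pi$ and $\mathrm{vol}_g=\int_Q\sqrt{\det g}\,dq/\pi$. Under Eq. (9), the estimates formed from $\hat\chi$ obey

$$
\mathbb E\min\{1,\ |\widehat{\mathrm{vol}}_g-\mathrm{vol}_g|+|\hat{\mathcal C}-\mathcal C|\}\le C\frac{(\ln N)^4}{\sqrt N},
\tag{13}
$$

even if the metric is degenerate. For a two-component spinor, $2\sqrt{\det g}=|\mathcal F_{12}|$ holds identically [3], so a two-band measurement of $\mathrm{vol}_g-|\mathcal C|$ detects only sign changes of the curvature. Equation (13) gives this difference for the actual band.

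These results place the QGT of a continuum lattice within reach of one measurement setting at the optimal statistical cost. They assume independent atoms, no interactions after release, and ideal momentum resolution. We report no experiment or simulation. The conditions (9) change only polylogarithmically with $N$, but we have not optimized them, and they may be demanding in practice. Finding the weakest pulse that attains Eq. (11), and the best constant in that bound, remains open.

---

# Supplementary Materials

Below, $C$ and $c$ denote positive constants independent of $N,L,a,\tau,\epsilon$ and $A$. In the proofs of Lemmas 1–3 and Theorem 1, they depend only on $M,\kappa,\gamma,\Delta,r$ and $h$.

### The admissibility of thermal states

Let $\rho(q)\propto f(H(q))$, where $f$ is the Fermi or Bose function at inverse temperature $\beta$. For bosons, the chemical potential $\mu$ lies strictly below the bottom $E_{\min}$ of the spectrum. Since $f$ is strictly decreasing and $Q$ is compact, a direct band gap gives property (ii). For property (i), write

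$$
f(H)=e^{-\beta H/4}f_1(H)e^{-\beta H/4},\qquad f_1(E)=e^{\beta E/2}f(E).
\tag{S1}
$$

*The middle factor.*—Choose $E_0<E_{\min}$, with $E_0>\mu$ for bosons. Let $\Gamma$ bound a wedge around $[E_0,\infty)$ that is thin enough to exclude all poles of $f$. Points $z\in\Gamma$ are at distance at least $c(1+|z|)$ from the spectrum. Hence $\|(1+K(q))(z-H(q))^{-1}\|\le C$, uniformly in $q$ and $z$.

The difference $H(\zeta)-H(q)$ is diagonal and bounded by $C\kappa(1+K(q))$ for $\kappa\le1$. For small $\kappa$, a Neumann series therefore extends the resolvent to a bounded holomorphic function on the strip. Since $f_1$ decays exponentially along $\Gamma$, the Cauchy integral does the same for $f_1(H)$.

*The outer factors.*—Expand $e^{-\beta H(\zeta)/4}e_n$ in a Dyson series in $V$, and let $R_V$ be the range of $V$. The term of order $j$ visits only sites with $|m-n|\le jR_V$. At those sites,

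$$
\beta E_{\rm r}\,\mathrm{Re}\,K_{mm}(\zeta)\ge|q+m|-C\ge|q+n|-jR_V-C .
$$

The term is thus bounded by $Ce^{-|q+n|}(\beta\|V\|e^{R_V}/4)^j/j!$. The sum is holomorphic and bounded by $Ce^{-|q+n|}$. The same bound holds for the adjoint, and Eq. (S1) gives Eq. (2) with $\gamma=1$.

A band insulator at zero temperature is covered by taking $f_1=e^{\beta E/2}$, with any $\beta>0$, and a closed contour around the filled bands.

### The information missed by a running-wave pulse

For an integer $B\ge1$ and a direction $\alpha$, define

$$
p_B(v)=Bv_\alpha\,\mathrm{sinc}^3(Bv_1)\,\mathrm{sinc}^3(Bv_2)\,e^{-v^2},\qquad \mathrm{sinc}\,t=\frac{\sin\pi t}{\pi t}.
\tag{S2}
$$

This entire function vanishes on $\mathbb Z^2$. Its gradient vanishes there too, except that $\partial_\alpha p_B(0)=B$. On the strip,

$$
|p_B(v+iy)|\le CBe^{6\pi\kappa B}e^{-v^2/2}.
\tag{S3}
$$

The ideal pulse of Ref. [5] couples $n\in\Lambda$ only to $n+(1,0)$. Let $\bar n\in\Lambda$ label the pair containing $n$, and set $D_t(q)=\mathrm{diag}[e^{itp_1(q-q_0+\bar n)}]$. This unitary commutes with those pulses, with free evolution and with detection. Therefore $\rho$ and $D_t\rho D_t^{-1}$ give the same images in every diffraction order. The second state is admissible after enlarging $M$.

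Take $r=1$ and $P=|u\rangle\langle u|$. At $q_0$ we have $D_t=1$ and $\partial_\alpha D_t=it\Pi$, where $\Pi$ projects onto the pair $\bar n=0$. The transformed metric is

$$
\|(1-P)(\partial_\alpha u+it\Pi u)\|^2=t^2\langle\Pi\rangle(1-\langle\Pi\rangle)+O(1+|t|).
$$

It is unbounded in $t$ whenever $u(q_0)$ has weight both inside and outside that pair.

### The bounded filter

For integers $d$ and $\ell$, define

$$
t_d(\ell)=\sum_{j\in\mathbb Z}w(j+\ell-d/2)\,J_{j-d}(a)J_j(a).
$$

**Lemma 1.** *For all real $x$ and all $a>0$, $|w(x)|\le C$. If $A$ is large enough, $a\ge AL^4$ and $|d|\le2L$, then*

$$
\sum_{|\ell|\le2L}|t_d(\ell)-\delta_{\ell0}|\le\frac1{10}.
\tag{S4}
$$

*Proof.* We use van der Corput's estimates [16]. Let $\phi$ be real on an interval, and let $\psi$ be monotone with $|\psi|\le\psi_0$. Then $|\int\psi e^{i\phi}|\le C\psi_0/\lambda$ if $\phi'$ is monotone and $|\phi'|\ge\lambda$. Also $|\int\psi e^{i\phi}|\le C\psi_0/\sqrt\lambda$ if $|\phi''|\ge\lambda$.

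*Boundedness.*—The substitution $s\to2\pi-s$ replaces $x$ by $-x$, up to a phase, so it suffices to treat $0<s\le\pi$. The phase $\phi=xs-z$ has

$$
\phi'=x-a+b(s),\qquad b(s)=2a\sin^2(s/4)\asymp as^2,\qquad \phi''=z/4\asymp as .
$$

Split the range into intervals $[s_j/2,s_j]$ with $s_j=2^{-j}\pi$, and put $u_j=as_j^3$. Each interval contributes at most $C$ by the second-derivative estimate. It also contributes at most $Cu_j^{1/2}$, by taking absolute values.

Moreover, $|\phi'|\ge b/2$ unless $\tfrac23(a-x)\le b\le2(a-x)$. Since $b\asymp as^2$, this exception meets a bounded number of intervals. On the others, the first-derivative estimate gives $Cu_j^{-1/2}$. The $u_j$ form a geometric sequence, so $\sum_j\min(u_j^{1/2},u_j^{-1/2})\le C$. This proves $|w|\le C$.

*Approximate inversion.*—The generating function of the Bessel functions gives the addition formula, also used in Ref. [14],

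$$
\sum_jJ_{j-d}(a)J_j(a)e^{ijs}=\int_0^{2\pi}\frac{d\theta}{2\pi}e^{id\theta+iz\cos(\theta-s/2)}=i^de^{ids/2}J_d(z).
$$

Put $y_d(z)=\sqrt{2\pi z}\,J_d(z)$ and $\omega_d=d\pi/2+\pi/4$. Then

$$
t_d(\ell)=\int_0^{2\pi}\frac{ds}{2\pi}\,y_d(z)\,e^{-i(z-\omega_d)}e^{i\ell s}.
\tag{S5}
$$

Write $y_d=2\cos(z-\omega_d)+r_d$. Bessel's equation and the large-argument asymptotics of $J_d$ give

$$
r_d(z)=\big(d^2-\tfrac14\big)\int_z^\infty\sin(t-z)\frac{y_d(t)}{t^2}\,dt .
$$

Since $|d^2-\frac14|\le4L^2$, taking the supremum over $z\ge8L^2$ shows that $|y_d|\le4$ there. Thus $|r_d|\le16L^2/z$ for $z\ge8L^2$. For smaller $z$, the bound $|J_d|\le1$ gives $|r_d|\le CL$. Using $z\ge(2a/\pi)\min(s,2\pi-s)$, we obtain

$$
\int_0^{2\pi}|r_d|\,ds\le C(L^3+L^2\ln a)/a .
$$

The cosine contributes the factor $1+e^{-2i(z-\omega_d)}$ to Eq. (S5). The first term gives $\delta_{\ell0}$. The second has phase $\ell s-2z$. On $[\pi/2,3\pi/2]$, its second derivative is at least $a/\sqrt2$. On the two remaining intervals, its first derivative is monotone and has modulus at least $\sqrt2a-2L$. This term is therefore $O(a^{-1/2})$.

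The left side of Eq. (S4) is consequently at most

$$
CL\big[a^{-1/2}+(L^3+L^2\ln a)/a\big].
$$

For $a\ge AL^4$, this tends to zero uniformly in $L$ as $A\to\infty$. ∎

### The pulse of finite duration

The operator $e^{i\theta_j}\sigma_x$ raises $n_j$ by one. Hence the instantaneous pulse $U_0=e^{iaS}$ has entries $J_{m_1-n_1}(a)J_{m_2-n_2}(a)$.

**Lemma 2.** *Let $a\ge1$ and $\epsilon\kappa\le1/a$. The vector $U(\zeta)e_n$ is entire in $\zeta$. On the strip,*

$$
\|U(\zeta)e_n\|\le Ce^{2|q+n|/a},\qquad \|(U(\zeta)-U_0)e_n\|\le C\epsilon a^2e^{2|q+n|/a}.
\tag{S6}
$$

*Proof.* Solve $\dot\psi=(-i\epsilon K(\zeta)+iaS)\psi$, with $\psi(0)=e_n$ and $0\le t\le1$, by a Dyson series in $S$. The term of order $j$ is entire and supported on $|m-n|\le j$. Its norm is at most $(2a)^je^{\epsilon|y|(|q+n|+j)}/j!$. Thus $\psi$ is entire and decays faster than every exponential in $m$.

Put $\varphi_m=e^{\lambda(t)|q+m|}\psi_m$ with $\lambda(t)=(2-t)/a$. The diagonal part of the generator for $\varphi$ has real part

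$$
-|q+m|/a+\epsilon\,y\cdot(q+m)\le0 .
$$

Conjugation by the weight changes the Hermitian matrix $S$ by at most $2(e^\lambda-1)\le C/a$ in norm. Therefore $d\|\varphi\|/dt\le C\|\varphi\|$, and

$$
\big\|e^{|q+m|/a}\psi(t)\big\|\le Ce^{2|q+n|/a}.
$$

This gives the first bound. The second follows from $|K_{mm}(\zeta)|\le Ca^2e^{|q+m|/a}$ and Duhamel's formula,

$$
\psi(1)-U_0e_n=-i\epsilon\int_0^1e^{ia(1-t)S}K(\zeta)\psi(t)\,dt .\qquad∎
$$

### The separation of the carriers

**Lemma 3.** *Let $f$ be holomorphic with $|f|\le1$ on the strip, and let $\tau\ge3L$. For $|\nu|\le1$ and $d\in\mathbb Z^2\setminus\{0\}$, uniformly in real $q$,*

$$
|\partial^\nu(\Phi_L*f-f)|+\big|\partial^\nu[\Phi_L*(e^{-i\tau d\cdot q}f)]\big|\le Ce^{-\kappa L/2}.
\tag{S7}
$$

*Proof.* Apply the Poisson formula for a strip in each variable. It gives $f=\pi_\kappa*F$, where

$$
F(q)=\sum_{\pm,\pm}f(q_1\pm i\kappa,q_2\pm i\kappa),\qquad \widetilde\pi_\kappa(s)=\frac1{4\cosh\kappa s_1\cosh\kappa s_2}.
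$$

Here the tilde denotes the Fourier transform, and $|F|\le4$. Each term in Eq. (S7) has the form $|u*F|$, with $\widetilde u$ equal respectively to

$$
(is)^\nu[h(s/L)-1]\,\widetilde\pi_\kappa(s)\quad\text{and}\quad[i(s-\tau d)]^\nu\,h\big((s-\tau d)/L\big)\,\widetilde\pi_\kappa(s).
$$

Both functions vanish on $[-L,L]^2$. The derivatives of $\widetilde\pi_\kappa$ up to second order are bounded by $Ce^{-\kappa|s|}$. By the Cauchy–Schwarz inequality and Plancherel's theorem, $\|u\|_{L^1}\le C\|\widetilde u\|_{H^2}\le Ce^{-\kappa L/2}$. ∎

### Data analysis

We now prove Theorem 1 and Eq. (13). Take $A\ge\max(2,\kappa,4/\gamma)$ large enough for Lemma 1.

*i. The inversion.*—Continue the coefficients to the strip by $c_{d,n}(\zeta;m)=U_{m,n+d}(\zeta)\overline{U_{mn}(\bar\zeta)}$. Let $\|\cdot\|_\infty$ denote the largest absolute row sum of a matrix.

For $U=U_0$, Eq. (8) becomes $t_{d_1}(n_1'-n_1)\,t_{d_2}(n_2'-n_2)$. By Lemma 1, its distance from the identity in this norm is at most $1.1^2-1<1/4$.

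On the part of the strip with $|q|\le2$, the exponential factors in Eq. (S6) are bounded for all indices entering Eq. (8). Since $W$ is bounded, Lemma 2 and the Cauchy–Schwarz inequality show that restoring $U$ changes each entry by at most $C\epsilon a^2$. Each row sum changes by at most $CL^2\epsilon a^2\le C/A$.

For large $A$ we thus have $\|T^d-1\|_\infty\le1/2$ in this complex region. The inverse is holomorphic there, and Cauchy's estimates give

$$
\|\partial^\nu(T^d)^{-1}(q)\|_\infty\le C,\qquad q\in Q,\quad|\nu|\le3 .
\tag{S8}
$$

*ii. The bias.*—Since $a\ge4/\gamma$, Eqs. (2) and (S6) imply, on the whole strip and for all $d',n'\in\mathbb Z^2$,

$$
\sum_m|c_{d',n'}(\zeta;m)\,x_{d',n'}(\zeta)|\le Ce^{-\gamma(|q+n'|+|q+n'+d'|)/2}.
\tag{S9}
$$

Fix $d$ and $n$. Averaging Eq. (7) with the density (5) gives

$$
\mathbb E\hat Y_{d,n}=\sum_{d'}\Phi_L*\big(e^{-i\tau(d'-d)\cdot q}Z_{d'}\big),\qquad Z_{d'}=\sum_{n',m}W(m-n-d/2)\,c_{d',n'}\,x_{d',n'} .
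$$

Each $Z_{d'}$ is holomorphic. By Eq. (S9) and $|q+n'|+|q+n'+d'|\ge|d'|$, it is bounded by $Ce^{-\gamma|d'|/4}$. Summing Lemma 3 over $d'$ shows that $\mathbb E\hat Y_{d,n}-Z_d$ and its gradient are $O(e^{-\kappa L/2})$.

The terms of $Z_d$ with $n'\in\mathcal B$ add up to $(T^dx_d)_n$. The other terms add up to $O(e^{-\gamma L/2})$ on the strip with $|q|\le2$. By Cauchy's estimate, the same bound holds for their gradient on $Q$.

Using Eq. (S8) and the choice of $L$, every entry of $\mathbb E\hat\rho-\rho$ in $\mathcal B\times\mathcal B$ is therefore $O(1/N)$ on $Q$, together with its gradient. For the remaining entries, this follows directly from Eq. (2).

*iii. The fluctuations.*—Let $\xi(q)$ be the inner sum of Eq. (7) for one atom. Since $W$ is bounded and $\Phi_L(v)=L^2\Phi_1(Lv)$ decays rapidly, $|\partial^\nu\xi|\le CL^{2+|\nu|}$. Since $\sum_mI_m=\mathrm{tr}\rho\le C$, we also have

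$$
\mathbb E|\partial^\nu\xi|\le C\int|\partial^\nu\Phi_L(q-q')|\,\mathrm{tr}\rho(q')\,dq'\le CL^{|\nu|}.
$$

Multiplying the two bounds gives $\mathbb E|\partial^\nu\xi|^2\le CL^{2+2|\nu|}$. Independence, Eq. (S8) and Minkowski's inequality now yield

$$
\big(\mathbb E|\partial^\nu(\hat\rho-\mathbb E\hat\rho)_{nn'}|^2\big)^{1/2}\le CL^{1+|\nu|}/\sqrt N,\qquad|\nu|\le3 .
\tag{S10}
$$

Together with step ii, this proves Eq. (10).

Let $\mathcal E(q)$ be the sum of the Hilbert–Schmidt norms of $\hat\rho-\rho$ and its two first derivatives. There are $O(L^4)$ retained entries, and the discarded ones have total norm $O(1/N)$. Hence

$$
\mathbb E\,\mathcal E(q)^2\le CL^8/N,\qquad\mathbb E\sup_Q\mathcal E^2\le CL^{12}/N .
\tag{S11}
$$

The second bound uses Eq. (S10) and the Sobolev embedding $H^3(Q)\subset C^1(Q)$. In particular, the event $\mathcal G=\{\sup_Q\mathcal E\le\Delta/4\}$ fails with probability at most $CL^{12}/N$.

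*iv. The quantum geometric tensor.*—Fix $q\in Q$. Choose a contour of bounded length around the $r$ leading eigenvalues, at distance at least $\Delta/2$ from the spectrum of $\rho$, which includes zero. With $R(z)=(z-\rho)^{-1}$,

$$
P=\oint\frac{dz}{2\pi i}R,\qquad\partial_\alpha P=\oint\frac{dz}{2\pi i}R\,(\partial_\alpha\rho)\,R .
\tag{S12}
$$

On $\mathcal G$, the same contour serves for $\hat\rho$. Insert Eq. (S12) into Eq. (3) and expand the resolvents:

$$
\hat\chi_{\alpha\beta}-\chi_{\alpha\beta}=\sum_{|\nu|\le1}\mathrm{tr}\,[O_\nu\,\partial^\nu(\hat\rho-\rho)]+O(\mathcal E^2).
\tag{S13}
$$

Each $O_\nu$ is deterministic. It is a finite sum of contour integrals of products of resolvents and derivatives of $\rho$. Every product contains at least one derivative of $\rho$, because Eq. (3) contains two.

The norm $\|X\|_\Sigma=\sum_{nn'}|X_{nn'}|$ is submultiplicative. It is bounded for $\rho$ and $\partial_\alpha\rho$, by Eq. (2) and Cauchy's estimate. Furthermore,

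$$
R-\frac1z=\frac{\rho+\rho R\rho}{z^2},\qquad|(\rho R\rho)_{nn'}|\le\|R\|\,\|\rho e_n\|\,\|\rho e_{n'}\|\le Ce^{-\gamma(|n|+|n'|)} .
$$

Thus $\|R-1/z\|_\Sigma\le C$, and consequently $\|O_\nu\|_\Sigma\le C$.

By the entrywise bound (10), the linear term in Eq. (S13) has mean modulus at most $CL^2/\sqrt N$. The remainder and the complement of $\mathcal G$ contribute $O(L^{12}/N)$, which is of lower order. This proves Eq. (11).

*v. The integrals.*—On $\mathcal G$, Eq. (S12) gives $\|\partial_\alpha\hat P-\partial_\alpha P\|_{\rm HS}\le C\mathcal E$ and $|\hat\chi-\chi|\le C\mathcal E$. Since $g_{\alpha\beta}=\frac12\mathrm{tr}(\partial_\alpha P\,\partial_\beta P)$,

$$
\sqrt{\det g}=\tfrac12\|\partial_1P\wedge\partial_2P\|,
$$

where the wedge is taken in the real Hilbert space of Hermitian Hilbert–Schmidt operators. This expression is Lipschitz on bounded sets. Both errors in Eq. (13) are therefore at most $C\int_Q\mathcal E\,dq$ on $\mathcal G$, and Eq. (S11) completes the proof. ∎

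### The lower bound for arbitrary measurements

We prove Theorem 2 by the two-point method of nonparametric statistics [17]. As in the estimation of analytic densities [18], the perturbation has width of order $1/\ln N$.

*i. The direction of the perturbation.*—Take $\alpha=2$ if $G=g_{22}$, and $\alpha=1$ otherwise. For an anti-Hermitian $X_0$, consider the replacement

$$
\partial_\alpha P\to\partial_\alpha P+t[X_0,P]\quad\text{at }q_0 .
\tag{S14}
$$

It changes $G$ by $t\,\mathcal L(X_0)+O(t^2)$, where $\mathcal L$ is real-linear and continuous in operator norm.

For $X_0=[\partial_\alpha P,P]$ we have $[X_0,P]=\partial_\alpha P$. Then $\mathcal L(X_0)$ equals $G$ or $2G$, and is nonzero. This operator has finite rank, so its truncations to finitely many plane waves converge in norm. We fix such a truncation $X_0$ with $\mathcal L(X_0)\ne0$.

*ii. The second state.*—With $p_B$ from Eq. (S2), put

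$$
X_{nn'}(\zeta)=\sum_{b\in\Lambda}p_B(\zeta-q_0+b)\,(X_0)_{n-b,n'-b},\qquad\rho'=e^{\eta X}\rho\,e^{-\eta X},
$$

$$
B=\Big\lfloor\frac{\ln N}{24\pi\kappa}\Big\rfloor,\qquad\eta=\frac{c_1B}{\sqrt N}.
$$

The family $X$ transforms under $\Lambda$ in the same way as $\rho$, and it is anti-Hermitian for real $q$. Hence $\rho'$ is a normalized state with the same eigenvalues as $\rho$.

Let $\|\cdot\|_\gamma$ be the smallest constant in a bound of the form (2). This norm is submultiplicative up to a constant. Since $X_0$ has finitely many nonzero entries, Eq. (S3) gives

$$
\|\eta X\|_\gamma\le C\eta Be^{6\pi\kappa B}\le CB^2N^{-1/4}\to0 .
$$

It follows that $\|\rho'-\rho\|_\gamma\to0$. Because $M'<M$, the state $\rho'$ is admissible for large $N$.

At $q_0$ we have $X=0$ and $\partial_\beta X=B\delta_{\alpha\beta}X_0$. This realizes Eq. (S14) with $t=\eta B\to0$, so for large $N$

$$
|G[\rho']-G[\rho]|\ge c\,c_1B^2/\sqrt N .
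\tag{S15}
$$

*iii. The indistinguishability.*—We have $\|X(q)\|\le\|X_0\|\sum_b|p_B(q-q_0+b)|$. Apply the Cauchy–Schwarz inequality to this sum, separating the Gaussian factor of $p_B$. Since the translates of $Q$ tile the plane,

$$
\int_Q\|X(q)\|^2dq\le C\int_{\mathbb R^2}(Bv_\alpha)^2\,\mathrm{sinc}^6(Bv_1)\,\mathrm{sinc}^6(Bv_2)\,dv\le\frac C{B^2}.
$$

The root fidelity of the two single-atom states therefore satisfies

$$
F=\int_Q\big\|\sqrt\rho\,e^{\eta X}\sqrt\rho\big\|_1dq\ge\int_Q\mathrm{Re}\,\mathrm{tr}(\rho e^{\eta X})\,dq\ge1-\frac{C\eta^2}{B^2}=1-\frac{Cc_1^2}{N}.
$$

Fidelity is multiplicative, and the trace distance of two states with root fidelity $F$ is at most $\sqrt{1-F^2}$ [19]. For $N$ copies, the trace distance is thus at most $\sqrt{1-F^{2N}}\le\sqrt{2C}\,c_1$. Choose $c_1$ so that this is at most $1/2$.

Every test between the two states then has error probabilities adding up to at least $1/2$. Consider the test that selects the state whose value of $G$ is nearer to $\hat G$. Whenever it errs, $\hat G$ misses the true value by at least half of the separation (S15). This happens with probability at least $1/4$ for one of the two states, which proves Eq. (12). ∎
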